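\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem*{lemm}{Lemma}
\newtheorem*{prop}{Proposition}

\title[Homogeneous modules and matrix products]
  {Homogeneous modules over canonical algebras and products of matrices}
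\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bobi\'nski determined the canonical algebras whose module varieties
are complete intersections, or normal, for every dimension vector of
a homogeneous module. We derive his theorem from one elementary
dimension count for products of matrices. In characteristic zero the
same count shows that the normal varieties in his theorem have
rational singularities. We also reprove his theorem on the zero sets
of semi-invariants, with a corrected number of irreducible components.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of arbitrary
characteristic, and all dimensions are taken over $k$. We write $\bbN$
for the nonnegative integers and $[i,j]$ for the set of integers $l$
with $i \leq l \leq j$.

\section*{Introduction and main result}

A module over one of Ringel's canonical algebras~\cite[3.7]{Rin}
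consists of $n \geq 3$ chains of linear maps, of lengths
$m_1, \ldots, m_n$, whose products are prescribed members of a single
matrix pencil (see~\ref{can}). The sequence $(m_1, \ldots, m_n)$ is
the type of the algebra $\Lambda$. The modules of dimension vector
$\bd$ form an affine variety $\mod_\Lambda(\bd)$.

These varieties were investigated by Barot and Schr\"oer~\cite{BarSch}.
Most is known when $\bd$ is the dimension vector of a module which is
periodic under the Auslander--Reiten translate $\tau$. For tame
$\Lambda$, Bobi\'nski and Skowro\'nski~\cite{BobSko} showed that
$\mod_\Lambda(\bd)$ is then a normal complete intersection.
Bobi\'nski~\cite{BobReg} found all the types for which this remains
true; see~\cite{BobZwa} for a later development. In~\cite{BobHom} he
solved the same problem for the homogeneous modules, that is, those
with $\tau M \simeq M$. Our main purpose is to give a simpler proof of
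that result.

\begin{theo} \label{first}
For a canonical algebra $\Lambda$ of type $(m_1, \ldots, m_n)$ the
following hold.
\begin{enumerate}
\item
We have $\sum_i 1/m_i \geq n - 4$ if and only if $\mod_\Lambda(\bd)$
is a complete intersection whenever $\bd$ is the dimension vector of a
homogeneous module.
\item
We have $\sum_i 1/m_i > n - 4$ if and only if $\mod_\Lambda(\bd)$ is
normal whenever $\bd$ is the dimension vector of a homogeneous module.
\end{enumerate}
\end{theo}

The proof also yields the description of the boundary case given
in~\cite[Theorem~2]{BobHom}. Let $\bh = (1, \ldots, 1)$ and
$m = \operatorname{lcm}(m_1, \ldots, m_n)$.

\begin{theo} \label{second}
Suppose that $\sum_i 1/m_i = n - 4$ and $p \geq 1$. Then
$\mod_\Lambda(p\bh)$ is a complete intersection. It has precisely two
irreducible components if $m \mid p$, and it is normal otherwise.
\end{theo}

The proof in~\cite{BobHom}, the only earlier one known to us, rests on
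the criteria of~\cite[Propositions~4.3, 4.5 and~4.9]{BobReg}. These
depend on the structure of the module category and on a
stratification of $\mod_\Lambda(\bd)$ derived from it. The tame case
is quoted from~\cite{BobSko}. We use none of these results.

Our argument is the following. The $n$ products $P_1, \ldots, P_n$ lie
in a pencil, so any two of them determine the rest. Confining each
$P_i$ to an equivalence class of codimension $\kappa_i$, where
$\kappa_1 \geq \kappa_2 \geq \cdots$, therefore costs at least
$\kappa_1 + \kappa_2$ dimensions. In return the factorizations of
$P_i$ gain at most $w_i\kappa_i$ dimensions, where
$w_i = \frac12(1 - 1/m_i)$ for square matrices. The gain cannot exceed
the cost if $\sum_i w_i \leq 2$, and this is the inequality of
Theorem~\ref{first}. Over $k$ the count gives the dimension of the
variety, and over $k[\eps]/(\eps^2)$ it gives reducedness and
normality. As it works over every $k[\eps]/(\eps^s)$, we also obtain
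rational singularities (Corollary~\ref{rational}).

The ingredients have precedents. Over a field, the fibers of matrix
multiplication are described in much greater generality by Pepin
Lehalleur and Rim\'anyi~\cite{LehRim}. Orbits of matrices over
$k[\eps]/(\eps^s)$ are studied by Docampo~\cite{Doc}, and
Lemma~\ref{chains} is a geometric form of Birkhoff's count of
subgroups~\cite{Bir}. The way we deduce normality from the dimension
of the set of tangent vectors is due to
Musta\c{t}\u{a}~\cite[Proposition~1.7]{Mus}.

Our last theorem concerns the set
$\calZ(p\bh) \subset \mod_\Lambda(p\bh)$ on which all semi-invariants
of nonzero weight vanish. Such sets were studied for quivers
in~\cite{ChaWey, RieZwa} and for canonical algebras
in~\cite{BobHom, BobTame}.

\begin{theo} \label{third}
Suppose that $\sum_i 1/m_i > n - 4$. There is $N$ such that for all
$p \geq N$ the ring $k[\mod_\Lambda(p\bh)]$ is free over its subring
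of semi-invariants, and $\calZ(p\bh)$ is a set theoretic complete
intersection with
\[
m_1 \cdots m_n \Bigl( p - n + \sum_{i \in [1,n]} \frac{1}{m_i} \Bigr)
\]
irreducible components.
\end{theo}

This is~\cite[Theorem~3]{BobHom}, with the same explicit bounds on $p$
(see~\ref{bounds}) and with two corrections to the statement in the
arXiv version. The hypothesis is misprinted there with the opposite
inequality, and the formula for the number of components is different.
Both points are explained in~\ref{compare}.

Section~\ref{sect_can} determines the shape of the relevant dimension
vectors, and Section~\ref{sect_main} contains the proofs of
Theorems~\ref{first} and~\ref{second}. Sections~\ref{sect_inv}
and~\ref{sect_third} are needed only for Theorem~\ref{third}. We use
standard representation theory and commutative algebra as presented
in~\cite{ARS} and~\cite{Eis}.

\section{Preliminaries on canonical algebras} \label{sect_can}

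This section contains all the representation theory required for
Theorems~\ref{first} and~\ref{second}.

\subsection{} \label{can}
Fix integers $m_1, \ldots, m_n \geq 2$, where $n \geq 3$, and distinct
nonzero scalars $\lambda_3, \ldots, \lambda_n$. The quiver of the
canonical algebra $\Lambda$ has vertices $0$, $\infty$ and $(i,j)$ for
$i \in [1,n]$, $j \in [1, m_i - 1]$. Writing $(i,0) = 0$ and
$(i,m_i) = \infty$, it has an arrow $(i,j) \to (i,j-1)$ for each
$i \in [1,n]$ and $j \in [1,m_i]$. A $\Lambda$-module is a finite
dimensional representation $M = (M_{i,j})$ of this quiver for which
the products $P_i = M_{i,1} \cdots M_{i,m_i}$ satisfy
\begin{equation} \label{rel}
P_i = P_1 + \lambda_i P_2, \qquad i \in [3,n].
\end{equation}
As in~\cite{BobHom} we put
$\delta = \frac12 (n - 2 - \sum_i 1/m_i)$. The two inequalities in
Theorem~\ref{first} then read $\delta \leq 1$ and $\delta < 1$.

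\subsection{} \label{vectors}
Write $[M,N]^l = \dim \Ext^l(M,N)$ and $[M,N] = [M,N]^0$. The algebra
$\Lambda$ has global dimension $2$. By~\cite[2.2]{Bon}, for modules of
dimension vectors $\bd$ and $\bd'$ the number
$[M,N] - [M,N]^1 + [M,N]^2$ equals
\[
\langle \bd, \bd' \rangle = \sum_x d_x d'_x
- \sum_{i \in [1,n]} \sum_{j \in [1,m_i]} d_{i,j} d'_{i,j-1}
+ (n-2) d_\infty d'_0.
\]
There are homogeneous modules of dimension vector
$\bh$~\cite[3.7]{Rin}, hence also of dimension vector $p\bh$ for each
$p$. In the other direction we have the following known fact.

\begin{lemm}
Let $\bd$ be the dimension vector of a homogeneous module $M$ and let
$r = d_\infty - d_0$. Then $d_{i,j} = d_0 + jr/m_i$ for all $i$ and
$j$, and $\delta r = 0$.
\end{lemm}

\begin{proof}
The module $M$ has no nonzero projective summand, so the Nakayama
functor turns its minimal projective presentation into a minimal
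injective presentation of $\tau M \simeq M$. Hence $[S,M] = [M,S]^1$
and $[S,M]^1 = [M,S]$ for the simple module $S$ at any vertex $x$. If
$\be_x$ is the dimension vector of $S$, it follows that
\[
z_x := \langle \bd, \be_x \rangle + \langle \be_x, \bd \rangle
= [M,S]^2 + [S,M]^2 \geq 0.
\]
But $\sum_x z_x = \langle \bd, \bh \rangle + \langle \bh, \bd \rangle
= 0$, so every $z_x$ vanishes. The equalities
$z_{(i,j)} = 2d_{i,j} - d_{i,j-1} - d_{i,j+1}$, $j \in [1,m_i-1]$,
give the first claim. Then
$z_0 = 2d_0 - \sum_i d_{i,1} + (n-2)d_\infty = 2\delta r$ gives the
second.
\end{proof}

\section{Preliminaries on module varieties and proofs of
Theorems~\ref{first} and~\ref{second}} \label{sect_main}

In this section $\bd$ satisfies the conclusion of Lemma~\ref{vectors}.
Transposing all matrices if necessary, we assume that $r \geq 0$. Thus
$\bd = p\bh$, unless $r > 0$ and $\delta = 0$. We treat a single arm
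of the quiver in~\ref{classes}--\ref{factor}, combine the arms
in~\ref{count}, and deduce the theorems in~\ref{suff} and~\ref{nec}.

\subsection{} \label{var}
Let $\bbA(\bd)$ be the space of tuples $(M_{i,j})$ of matrices of
sizes $d_{i,j-1} \times d_{i,j}$. The variety $\mod_\Lambda(\bd)$ is
its subset defined by~\eqref{rel}, with the reduced structure. Its
expected dimension is
\[
a = \dim \bbA(\bd) - (n-2) d_0 d_\infty.
\]
Fix $s \geq 1$ and put $R = k[\eps]/(\eps^s)$. Let $X_s$ be the set of
tuples of matrices over $R$, of the same sizes, which
satisfy~\eqref{rel}, viewed as a variety over $k$. Then
$X_1 = \mod_\Lambda(\bd)$, and the fibers of the reduction map
$X_2 \to X_1$ are the kernels of the Jacobian matrix of~\eqref{rel}.
By Krull's theorem every irreducible component of $X_s$ has dimension
at least $sa$. Only $s = 1$ and $s = 2$ are needed for the theorems.

\subsection{} \label{classes}
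Let $\bbM$ be the space of $d_0 \times d_\infty$ matrices over $R$. By
the Smith normal form, the connected group
$\GL_{d_0}(R) \times \GL_{d_\infty}(R)$ has finitely many orbits in
$\bbM$, and the orbit of $P$ is determined by the isomorphism class of
$\Coker P$. Let $\kappa(P)$ be the codimension of this orbit. For a
finitely generated $R$-module $C$ put
\[
\nu(C) = \sum_{l \geq 0} (\dim \eps^l C / \eps^{l+1} C)^2.
\]

\begin{lemm}
If $C = \Coker P$, then $\kappa(P) = \nu(C) + r \dim C$.
\end{lemm}

\begin{proof}
Let $c = \dim C/\eps C$. We may assume that the upper left square
block of $P$ of size $d_0 - c$ is invertible. On the open set where
this block is invertible, we can use the Schur complement as a
coordinate in place of the lower right block. It has the same cokernel
as the whole matrix. The Schur complement of $P$ is $\eps P'$, where
$P'$ is a $c \times (c+r)$ matrix over $k[\eps]/(\eps^{s-1})$ with
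cokernel $\eps C$. Hence $\kappa(P) = c(c+r) + \kappa(P')$, where the
last term is zero if $s = 1$. Now use induction on $s$.
\end{proof}

\subsection{} \label{chains}
For $\bc = (c_1, \ldots, c_\ell) \in \bbN^\ell$ with sum $c$ we have
\begin{equation} \label{cs}
e(\bc) := \sum_{j < l} c_j c_l
= \frac12 \Bigl( c^2 - \sum_j c_j^2 \Bigr)
\leq \frac12 \Bigl( 1 - \frac1\ell \Bigr) c^2,
\end{equation}
with equality exactly when all $c_j$ equal $c/\ell$. The number
$e(\bc)$ is the dimension of the variety of flags in $k^c$ with
successive quotients of dimensions $c_1, \ldots, c_\ell$.

\begin{lemm}
The chains $C = C_0 \supseteq \cdots \supseteq C_\ell = 0$ of
submodules of a finitely generated $R$-module $C$ form a variety of
dimension at most $\frac12 (1 - 1/\ell) \nu(C)$. Equality implies that
$\ell$ divides $\dim C/\eps C$.
\end{lemm}

\begin{proof}
Fix the chain $(\eps C_j)$ in $\eps C$ and the numbers
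$u_j = \dim C_j/\eps C_j$. Given $C_{j-1}$, the space $C_j/\eps C_j$
is a $u_j$-dimensional subspace of the kernel of the surjection
\[
\eps : C_{j-1}/\eps C_j \to \eps C_{j-1}/\eps C_j,
\]
and this kernel has dimension $u_{j-1}$. So the chains with the fixed
data depend on at most $\sum_j u_j (u_{j-1} - u_j) = e(\bc)$
parameters, where $c_j = u_{j-1} - u_j$. As
$\nu(C) = u_0^2 + \nu(\eps C)$, both claims follow from~\eqref{cs} by
induction on $\dim C$.
\end{proof}

\subsection{} \label{factor}
Fix $i \in [1,n]$ and abbreviate $\ell = m_i$ and $d_j = d_{i,j}$. For
$P \in \bbM$ let $F_i(P)$ be the variety of factorizations
$P = M_1 \cdots M_\ell$, where $M_j$ is a $d_{j-1} \times d_j$ matrix
over $R$. Let $U_j$ be the image of $Q_j = M_1 \cdots M_j$, where
$Q_0$ is the identity of $R^{d_0}$. The \emph{type} of a factorization
is the vector $\bc$ with $c_j = \dim U_{j-1}/U_j$. Put
\[
f_i = s \Bigl( \sum_{j \in [1,\ell]} d_{j-1} d_j - d_0 d_\infty \Bigr),
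\qquad
w_i =
\begin{cases}
\frac12 (1 - 1/m_i) & \text{if } r = 0, \\
1 - 1/m_i & \text{if } r > 0.
\end{cases}
\]

\begin{lemm}
Let $P \in \bbM$ and $C = \Coker P$.
\begin{enumerate}
\item
We have $\dim F_i(P) \leq f_i + w_i \kappa(P)$. If equality holds and
$C \neq 0$, then $r = 0$ and $m_i$ divides $\dim C/\eps C$.
\item
Let $s = 1$ and $r = 0$. For each $\bc \in \bbN^\ell$ with sum
$\dim C$, the factorizations of type $\bc$ form an irreducible variety
of dimension $f_i + e(\bc)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first choose the $U_j$, which amounts to choosing a chain in $C$,
and then choose $M_1, \ldots, M_\ell$ in turn. For $j < \ell$ the
matrix $M_j$ ranges over an open subset of the vector space
$\Hom_R(R^{d_j}, Q_{j-1}^{-1}(U_j))$, of dimension
$d_j (s d_{j-1} - c_j)$. This subset is nonempty, since $U_j$ can be
generated by $d_0 \leq d_j$ elements. The last matrix is any solution
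of $Q_{\ell-1} M_\ell = P$, and the solutions form an affine space of
dimension
\[
d_\ell \dim \Ker Q_{\ell-1}
= d_\ell (s d_{\ell-1} - c_\ell) - d_\ell (s d_0 - \dim C).
\]
Since $\dim C = \sum_j c_j$, these dimensions add up to
\[
f_i + \sum_j (d_\ell - d_j) c_j \leq f_i + (1 - 1/\ell)\, r \dim C.
\]
Lemma~\ref{chains} now gives
\[
\dim F_i(P) \leq
f_i + (1 - 1/\ell) \bigl( \tfrac12 \nu(C) + r \dim C \bigr).
\]
Together with Lemma~\ref{classes} and the equality statement of
Lemma~\ref{chains}, this proves~(1).

In~(2) the chains form a flag variety of dimension $e(\bc)$. The ranks
of the $Q_j$ are fixed, so each later choice is parametrized by a
nonempty open subset of a vector bundle, or by an affine bundle, over
the variety of the earlier choices.
\end{proof}

\subsection{} \label{count}
Let $V \subset \bbM^n$ be the space of solutions $(P_1, \ldots, P_n)$
of~\eqref{rel}. Its projection to any two factors is an isomorphism
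$V \simeq \bbM^2$. The product map $\pi : X_s \to V$ has fibers
$\prod_i F_i(P_i)$, and
\[
\dim V + \sum_i f_i = sa.
\]
Divide $V$ into finitely many \emph{strata} by prescribing the orbit
of each $P_i$. The open stratum is the one on which all $P_i$ are
surjective. We denote its preimage by $X_s^\circ$.

To give a point of $X_s^\circ$, one chooses a point of the open
stratum and matrices $M_{i,j}$, $j < m_i$, with every
$M_{i,1} \cdots M_{i,m_i-1}$ surjective. One then solves a surjective
linear system for the $M_{i,m_i}$. Hence $X_s^\circ$ is an affine
bundle over a nonempty open subset of an affine space, and it is
irreducible of dimension $sa$. Differentiating with respect to the
$M_{i,m_i}$, $i \geq 3$, we also see that the Jacobian matrix
of~\eqref{rel} is surjective at the points of $X_1^\circ$.

\begin{prop}
Let $\delta \leq 1$ and let $W$ be a stratum other than the open one.
Then $\dim \pi^{-1}(W) \leq sa$. If equality holds, then $\delta = 1$,
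$\bd = p\bh$ with $m \mid p$, and on $W$ all $P_i$ vanish modulo
$\eps$.
\end{prop}

\begin{proof}
The sum $\sum_i w_i$ equals $1 + \delta$ if $r = 0$. If $r > 0$, then
$\delta = 0$ and the sum equals $2$. In both cases $\sum_i w_i \leq 2$
and $0 < w_i < 1$.

Let $W$ be given by orbits $\calO_i$ of codimensions $\kappa_i$, and
number them so that $\kappa_1 \geq \cdots \geq \kappa_n$. Since $W$
embeds in $\calO_1 \times \calO_2$, we have
\begin{equation} \label{key}
\sum_i w_i \kappa_i \leq w_1 \kappa_1 + (2 - w_1) \kappa_2
\leq \kappa_1 + \kappa_2 \leq \codim_V W.
\end{equation}
By Lemma~\ref{factor}(1), therefore,
\[
\dim \pi^{-1}(W) \leq sa - \codim_V W + \sum_i w_i \kappa_i \leq sa.
\]

Suppose that equality holds. As $\kappa_1 > 0$, equality
in~\eqref{key} forces $\kappa_1 = \cdots = \kappa_n$ and
$\sum_i w_i = 2$. It also makes $W$ dense in $\calO_i \times \calO_j$
for all $i \neq j$. Equality in Lemma~\ref{factor}(1) gives $r = 0$,
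so that $\bd = p\bh$ and $\delta = 1$. It gives
$m_i \mid p - \rho_i$ as well, where $\rho_i < p$ is the rank modulo
$\eps$ of the matrices in $\calO_i$.

For distinct $i$, $j$, $l$ we have $P_l = \alpha P_i + \beta P_j$ on
$V$, with nonzero scalars $\alpha$ and $\beta$. For a general pair in
$\calO_i \times \calO_j$ this combination has rank
$\min(p, \rho_i + \rho_j)$ modulo $\eps$, because this upper bound is
attained by suitable diagonal matrices. Since $\rho_l < p$, density
gives $\rho_l = \rho_i + \rho_j$. Likewise $\rho_i = \rho_l + \rho_j$.
Thus $\rho_j = 0$ for every $j$, and $m \mid p$.
\end{proof}

\subsection{} \label{suff}
Let $\delta \leq 1$. We prove that $\mod_\Lambda(\bd)$ is a complete
intersection, and that it is irreducible and normal outside the
\emph{exceptional case} where $\delta = 1$ and $\bd = p\bh$ with
$m \mid p$.

Proposition~\ref{count} with $s = 1$ gives $\dim X_1 = a$. So the
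equations~\eqref{rel} define a complete intersection scheme, which is
in particular Cohen--Macaulay. Outside the exceptional case
$X_1 \setminus X_1^\circ$ has dimension less than $a$, and so $X_1$ is
irreducible.

Let $\Sigma$ be the singular locus of this scheme. It is disjoint from
$X_1^\circ$, and the fibers of $X_2 \to X_1$ over it have dimension at
least $a + 1$. If $\Sigma$ is nonempty, Proposition~\ref{count} with
$s = 2$ gives
\[
\dim \Sigma + a + 1 \leq \dim (X_2 \setminus X_2^\circ) \leq 2a.
\]
Hence the scheme is generically reduced. Being Cohen--Macaulay, it is
reduced, and so it coincides with $\mod_\Lambda(\bd)$. Outside the
exceptional case the last inequality is strict. Then
$\dim \Sigma \leq a - 2$, and $\mod_\Lambda(\bd)$ is normal by Serre's
criterion.

\subsection{} \label{nec}
It remains to consider $\delta \geq 1$ and $\bd = p\bh$, where $p$ is
a positive multiple of $m$. Take $s = 1$. By Lemma~\ref{factor}(2)
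and~\eqref{cs}, the set $\pi^{-1}(0) = \prod_i F_i(0)$ has dimension
\[
\sum_i (f_i + w_i p^2) = a + (\delta - 1) p^2,
\]
and it has exactly one component of this dimension. It is disjoint
from $X_1^\circ$, whose closure is a component of $X_1$ of dimension
$a$.

If $\delta > 1$, then $X_1$ is not equidimensional, so it is not a
complete intersection. If $\delta = 1$, we have found two components.
There are no others, since by Proposition~\ref{count} the complement
of $X_1^\circ \cup \pi^{-1}(0)$ has dimension less than $a$.

In both cases every component is stable under the action of
$z \in k^*$ which multiplies $M_{i,j}$ by $z^{m/m_i}$. So all
components meet at the origin, and $X_1$ is not normal. This completes
the proofs of Theorems~\ref{first} and~\ref{second}. \qed

\subsection{} \label{rational}
The values $s > 2$ give a further consequence, which is not used
below.

\begin{coro}
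Let $k$ have characteristic zero, let $\delta \leq 1$, and let $\bd$
be the dimension vector of a homogeneous module. Outside the
exceptional case, $\mod_\Lambda(\bd)$ has rational singularities.
\end{coro}

\begin{proof}
By~\ref{var} and Proposition~\ref{count}, the irreducible set
$X_s^\circ$ is dense in $X_s$ for each $s$. By~\ref{suff}, the $X_s$
are the underlying varieties of the jet schemes of
$\mod_\Lambda(\bd)$. In characteristic zero, a local complete
intersection variety has rational singularities if and only if all its
jet schemes are irreducible~\cite[Theorem~0.1]{Mus}.
\end{proof}

\section{Preliminaries on semi-invariants} \label{sect_inv}

From now on $\delta < 1$, $s = 1$, and $\bd = p\bh$ with $p \geq n$.
By~\ref{suff}, $X = \mod_\Lambda(p\bh)$ is an irreducible complete
intersection of dimension $a$. We reduce Theorem~\ref{third} to a
dimension count in~\ref{reduce}. The two parts of this count, for
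pencils and for factorizations, are carried out in~\ref{pencils}
and~\ref{singular}.

\subsection{} \label{reduce}
The group $G = \prod_x \GL_p(k)$ acts on $X$ by base change at the
vertices. A function $\varphi \in k[X]$ is a semi-invariant of weight
$(\sigma_x)$ if
$g \cdot \varphi = \prod_x \det(g_x)^{\sigma_x} \varphi$ for all
$g \in G$. These functions span the ring $\SI[X]$.

For $v = (v', v'') \in k^2$ put $D(v) = \det(v' P_1 + v'' P_2)$. Let
$v_1 = (1,0)$, $v_2 = (0,1)$ and $v_i = (1, \lambda_i)$ for
$i \in [3,n]$. Extend this list to pairwise nonproportional vectors
$v_1, \ldots, v_{p+1}$. The functions
\begin{equation} \label{gens}
\det M_{i,j}, \quad i \in [1,n], \ j \in [1,m_i],
\qquad D(v_l), \quad l \in [n+1, p+1],
\end{equation}
are semi-invariants of nonzero weight. Their number is
\[
q = m_1 + \cdots + m_n + p + 1 - n.
\]
Let $S$ be the algebra they generate and $Z \subset X$ their zero set.
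We have $D(v_i) = \prod_j \det M_{i,j}$ for $i \in [1,n]$. By
interpolation, $S$ contains all coefficients of the binary form $D$,
and $Z$ consists of the points at which $D = 0$ and all $M_{i,j}$ are
singular.

The ring $\SI[X]$ is known from~\cite{SkoWey, DomLen}. In our
situation its description follows quickly from the dimension of $Z$.

\begin{prop}
Suppose that $\dim Z \leq a - q$. Then $\SI[X] = S$, the ring $k[X]$
is free over $S$, and $\calZ(p\bh) = Z$ is a set theoretic complete
intersection of pure dimension $a - q$.
\end{prop}

\begin{proof}
Give the entries of $M_{i,j}$ degree $m/m_i$. Then $k[X]$ is a
positively graded Cohen--Macaulay domain, and by assumption the
functions~\eqref{gens} are part of a homogeneous system of parameters.
Hence $k[X]$ is free over $S$, and $Z$ is a set theoretic complete
intersection of pure dimension $a - q$. Faithful flatness gives
$k[X] \cap L = S$, where $L$ is the fraction field of $S$.

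We show that every nonzero semi-invariant $\varphi$ lies in $L$. The
scalars act trivially, so the coordinates of its weight sum to zero.
Since the quiver is connected, the weights of the $\det M_{i,j}$
generate the lattice of all such vectors. After multiplying $\varphi$
by a Laurent monomial in these determinants, we may therefore assume
that it is a $G$-invariant regular function on $X_1^\circ$.

Each orbit in $X_1^\circ$ meets the subset on which $P_1$ and all
$M_{i,j}$ with $j < m_i$ are identity matrices. On this subset,
$\varphi$ times a power of $\prod_i \det P_i$ is a polynomial in $P_2$
which is invariant under conjugation. Thus $\varphi$ is there a
rational function of the coefficients of the characteristic polynomial
of $P_2$. Up to sign these are the restrictions of the $G$-invariant
coefficients of $D/\det P_1$. Hence $\varphi \in L$, and $\SI[X] = S$.

Finally, a semi-invariant of nonzero weight vanishes at the origin. So
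it is a polynomial without constant term in the
functions~\eqref{gens}, and $\calZ(p\bh) = Z$.
\end{proof}

\subsection{} \label{pencils}
We regard the points of $V$ as representations $(P_1, P_2)$ of the
Kronecker quiver and recall their
classification~\cite[VIII.7]{ARS}. The indecomposables are as follows.
\begin{itemize}
\item
For each $l \geq 0$ there is one preprojective
$k^l \rightrightarrows k^{l+1}$, and all members of its pencil are
injective.
\item
For each $l \geq 1$ and each eigenvalue in $\bbP^1(k)$ there is one
Jordan block $k^l \rightrightarrows k^l$. Its pencil has corank $1$ at
the eigenvalue and is invertible elsewhere.
\item
For each $l \geq 0$ there is one preinjective
$k^{l+1} \rightrightarrows k^l$, and all members of its pencil are
surjective.
\end{itemize}
If $A$ belongs to an earlier one of these three classes than $B$, then
$[B,A] = 0 = [A,B]^1$. The indecomposable preprojectives and
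preinjectives have no self-extensions. The Euler form, which computes
$[A,B] - [A,B]^1$, is $xx' + yy' - 2xy'$ for
$A = (k^x \rightrightarrows k^y)$ and
$B = (k^{x'} \rightrightarrows k^{y'})$.

For $t \in [1,p]$ and $\bb \in \bbN^n$, let $V(t,\bb)$ be the set of
points of $V$ for which the general member of the pencil has corank
$t$ and each $P_i$ has corank $t + b_i$. Put $|\bb| = \sum_i b_i$. The
next computation is of a standard kind, compare~\cite{DemEde}.

\begin{lemm}
The codimension of $V(t,\bb)$ in $V$ is at least
\[
t(p+t) + \sum_i b_i (t + b_i).
\]
If $t = 1$ and $|\bb| \leq p$, then $V(t,\bb)$ is the union of
$p - |\bb|$ orbits of $\GL_p(k)^2$ of exactly this codimension and a
set of greater codimension.
\end{lemm}

\begin{proof}
Write $K \in V(t,\bb)$ as $K' \oplus H \oplus K''$ according to the
three classes. Both $K'$ and $K''$ have $t$ indecomposable summands.
So the three dimension vectors are $(x, x+t)$, $(h,h)$ and $(y+t, y)$,
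where $x + y + h + t = p$. The part $H$ has $b_i$ blocks with
eigenvalue $v_i$. If it has $u$ other eigenvalues, then
$h \geq |\bb| + u$ and $[H,H] \geq \sum_i b_i^2 + u$.

As $\dim V = \dim \GL_p(k)^2$, the orbit of $K$ has codimension
$[K,K]$. The Euler form bounds each of $[K',K']$ and $[K'',K'']$ from
below by $t^2$, each of $[K',H]$ and $[H,K'']$ by $th$, and $[K',K'']$
by $t(x+y)$. Hence
\[
[K,K] \geq t(p+t) + th + [H,H],
\]
with equality if $t = 1$. The orbits fall into finitely many families,
each parametrized by its $u$ other eigenvalues. Such a family has
codimension at least $t(p+t) + th + \sum_i b_i^2$, which proves the
bound.

The bound can be attained only if $h = |\bb|$. In that case $H$ is
determined by $\bb$, all its blocks have size one, and
$[H,H] = \sum_i b_i^2$. For $t = 1$ there is then one orbit for each
$x \in [0, p - |\bb| - 1]$, and it has the stated codimension.
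\end{proof}

\subsection{} \label{singular}
We return to the notation of~\ref{factor}. Let $F_i^*(P,\bc)$ be the
set of factorizations of $P$ of type $\bc$ with all factors singular.
It is empty unless $c_1 > 0$. Put
\[
\gamma(\bc) = e(\bc) + \#\{ j \geq 2 \mid c_j > 0 \}.
\]

\begin{lemm}
Let $P$ have corank $t + b$, where $t \geq 1$ and $b \geq 0$, and let
$\bc \in \bbN^{m_i}$ have sum $t + b$ and $c_1 > 0$.
\begin{enumerate}
\item
The set $F_i^*(P,\bc)$ is irreducible of dimension
$f_i - m_i + 1 + \gamma(\bc)$.
\item
We have $\gamma(\bc) \leq w_i t^2 + t - 1 + b(t+b)$.
\item
If $t = 1$, then $\gamma(\bc) \leq b(1+b)$. Equality holds for one
vector $\bc$ if $b = 0$, for $m_i - 1$ vectors if $b = 1$, and for
none if $b \geq 2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We repeat the successive choices in the proof of
Lemma~\ref{factor}. If $c_j > 0$, then $M_j$ is automatically
singular. Let $c_j = 0$, and note that $Q_{j-1}$ is singular because
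$c_1 > 0$.

For $j < \ell$ the matrix $M_j$ was required only to have an image
which together with $\Ker Q_{j-1}$ spans $k^p$. The singular matrices
with this property form a nonempty open subset of the irreducible
hypersurface $\det M_j = 0$. For $j = \ell$ the matrices $Q_{\ell-1}$
and $P$ have the same image. In suitable bases the solutions of
$Q_{\ell-1} M_\ell = P$ are the matrices
$\left(\begin{smallmatrix} I & 0 \\ * & B \end{smallmatrix}\right)$
with $B$ of size $t + b$. The singular ones form the irreducible
hypersurface $\det B = 0$. As the ranks are fixed, such bases can be
chosen locally on the variety of the earlier choices.

So each $j$ with $c_j = 0$ lowers the dimension by one and preserves
irreducibility.

(2) and (3). Subtracting $1$ from a positive entry of a vector with
sum $c$ lowers $\gamma$ by at most $c$. Do this $b$ times, keeping the
first entry positive, to reach a vector $\bc'$ with sum $t$. Then
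\[
\gamma(\bc) - \gamma(\bc') \leq (t+1) + \cdots + (t+b) \leq b(t+b),
\]
and the last inequality is strict for $b \geq 2$. By~\eqref{cs} we
have $\gamma(\bc') \leq w_i t^2 + t - 1$, while $\gamma(\bc') = 0$ if
$t = 1$. Finally, for $t = b = 1$ we have $\gamma(\bc) = 2$ if
$c_1 = 1$ and $\gamma(\bc) = 0$ if $c_1 = 2$.
\end{proof}

\section{Proof of Theorem~\ref{third}} \label{sect_third}

We keep the assumptions of Section~\ref{sect_inv} and add up the two
estimates obtained there.

\subsection{} \label{pieces}
Divide $Z$ into finitely many pieces by prescribing the set $V(t,\bb)$
which contains the pencil, and the types $\bc_1, \ldots, \bc_n$ of the
$n$ factorizations. By Lemmas~\ref{pencils} and~\ref{singular}(1), a
nonempty piece $Y$ satisfies
\begin{equation} \label{excess}
\codim_X Y - q \geq t(p+t) - p - 1
+ \sum_i \bigl( b_i(t + b_i) - \gamma(\bc_i) \bigr).
\end{equation}
For $t = 1$ the right hand side is nonnegative by
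Lemma~\ref{singular}(3). For $t \in [2,p]$, Lemma~\ref{singular}(2)
and the equality $\sum_i w_i = 1 + \delta$ show that it is at least
\[
\psi(t) = (t-1)(p-n) - \delta t^2 - 1.
\]

\subsection{} \label{bounds}
The polynomial $\psi$ also appears in~\cite[4.4]{BobHom}, and we
estimate it in the same way.

\begin{prop}
Theorem~\ref{third} holds with
\[
N =
\begin{cases}
n + 1 & \text{if } \delta < 0, \\
n + 2 & \text{if } \delta = 0, \\
\lceil (n+1)/(1-\delta) \rceil & \text{if } 0 < \delta < 1.
\end{cases}
\]
If $\delta \leq 0$, its assertions other than the number of components
hold also for $p = N - 1$.
\end{prop}

\begin{proof}
Let $t \in [2,p]$. If $\delta \leq 0$, then $\psi(t) > 0$ for
$p \geq N$ and $\psi(t) > -1$ for $p = N - 1$. If $0 < \delta < 1$ and
$p \geq N$, then $p > 4$ and
\begin{align*}
\psi(2) & = p - n - 1 - 4\delta \geq \delta (p - 4) > 0, \\
\psi(p) & = p \bigl( (1-\delta) p - n - 1 \bigr) + n - 1 > 0,
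\end{align*}
so $\psi(t) > 0$ by concavity. As codimensions are integers, in all
these cases every piece has codimension at least $q$, and
Proposition~\ref{reduce} applies.

Now let $p \geq N$. By the above and Lemma~\ref{singular}(3),
codimension $q$ can occur only if $t = 1$, all $b_i \leq 1$, and
$\gamma(\bc_i) = b_i(1 + b_i)$ for all $i$. Put
$J = \{ i \mid b_i = 1 \}$. There are $\prod_{i \in J} (m_i - 1)$ such
choices of the types, and Lemma~\ref{pencils} leaves $p - |J|$ orbits
of pencils. The points of $Z$ with a given one of these orbits and
given types form the image of
$\GL_p(k)^2 \times \prod_i F_i^*(P_i, \bc_i)$ under base change at $0$
and $\infty$. These sets are irreducible, pairwise disjoint and of
codimension $q$, and the rest of $Z$ has greater codimension. Their
closures are thus the components of $Z$, and their number is
\[
\sum_{J \subseteq [1,n]} (p - |J|) \prod_{i \in J} (m_i - 1)
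= m_1 \cdots m_n \Bigl( p - \sum_i \frac{m_i - 1}{m_i} \Bigr).
\qedhere
\]
\end{proof}

\subsection{} \label{compare}
We close by comparing Theorem~\ref{third} with the arXiv version
of~\cite[Theorem~3]{BobHom}. The hypothesis printed there is
$\sum_i 1/m_i < n - 4$. Its proof, however, consists of
Propositions~4.1, 4.2 and~4.5 of that paper, which cover exactly the
range $\delta < 1$ treated here.

The proof of~\cite[Lemma~3.10]{BobHom} indexes the components by the
tuples $(r, l_1, \ldots, l_n)$ with $r \in \bbN$,
$l_i \in [0, m_i - 1]$ and $r + \#\{ i \mid l_i > 0 \} \leq p - 1$.
Grouping these by $J = \{ i \mid l_i > 0 \}$ gives precisely the sum
above. So the two descriptions of the components give the same number,
and only the closed formula in~\cite{BobHom} needs to be changed. For
type $(2,2,2)$, for example, it gives $8p - 5$, whereas the number of
components is $8p - 12$.

\end{document}
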